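\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\tv}{\operatorname{tv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tg}{t_{\mathrm{geo}}}
\newcommand{\te}{t_{\mathrm{ent}}}
\newcommand{\tm}{\tau_{\mathrm{mix}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Mixing time and cutoff in high-dimensional random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

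\begin{abstract}
We study the simple random walk on the giant component of the random geometric graph on the sphere $S^d$, with $n$ points on average and any constant average degree $\lambda>1$, in every dimension $d\gg\sqrt{\log n}$. From a typical vertex the walk has cutoff at the larger of an entropic time $h^{-1}\log n$ and a geometric time $v^{-1}n^{2/d}\log\min(d,\log n)$. Here $h$ and $v$ are the entropy and the speed of the walk on a Poisson Galton--Watson tree. From the worst vertex the mixing time is $1+o(1)$ times the geometric time, plus $O(\log^2n)$, and cutoff occurs exactly when the geometric time is much larger than $\log^2 n$. Geometric behavior therefore gives way to Erd\H{o}s--R\'enyi behavior in two steps, at $d\sim\log n/\log\log n$ and at $d\sim2\log n/\log\log n$. The main tool is a pointwise bound, with the sharp constant, on the contribution of typical trajectories to the heat kernel.
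\end{abstract}

\maketitle

\noindent MSC Class: 05C80, 60D05, 05C81, 60J27

\section{Introduction}

Mixing on the giant component of a sparse random graph is understood in two opposite situations. The supercritical Erd\H{o}s--R\'enyi graph has no geometry. There the walk needs time of order $\log^2n$ from the worst vertex \cite{FR,BKW}, while from a typical vertex it has cutoff at a multiple of $\log n$ determined by entropy \cite{BLPS}. In a random geometric graph (RGG) of fixed dimension $d$, geometry decides everything. Kiwi, Martinez and Mitsche \cite{KMM} showed that in a cube of volume $n$, for every supercritical radius $r$, the mixing time has order $n^{2/d}/r^2$ and there is no cutoff. This matches supercritical lattice percolation \cite{BM}.

These situations are the two ends of one family, because an RGG turns into an Erd\H{o}s--R\'enyi graph when its dimension grows fast enough \cite{DGLU,BDER,LMSY1}. We determine where and how one mixing mechanism replaces the other, for every supercritical constant average degree. Between the two ends we find a third regime, in which mixing is governed by geometry and nevertheless has cutoff.

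\medskip
\textbf{Main results.}
Fix $\lambda>1$ and let $d=d(n)$ satisfy
\begin{equation}\label{eq:dim}
d/\sqrt{\log n}\to\infty .
\end{equation}
No upper bound on $d$ is imposed. Let $\sigma$ be the uniform probability measure on $S^d\subset\mathbb R^{d+1}$. Choose $r$ so that the cap $N(x)$ of angular radius $r$ around $x$ has measure $p=\lambda/n$. The vertex set $V$ of the RGG is a Poisson process of intensity $n\sigma$, and distinct $x,y\in V$ are adjacent if $y\in N(x)$. Let $\cL_n$ be the largest component.

Let $H_t$ be the heat kernel of the rate-one continuous-time simple random walk, and let $\pi$ be its stationary distribution on $\cL_n$. Put
\[
\tv_x(t)=\|H_t(x,\cdot)-\pi\|_{\mathrm{TV}},\qquad
\tm(\varepsilon)=\inf\{t:\max_{x\in\cL_n}\tv_x(t)\le\varepsilon\}.
\]

Let $q$ be the extinction probability of the Galton--Watson tree with Poisson$(\lambda)$ offspring (the \emph{PGW tree}). On survival, the discrete-time simple random walk on this tree, with transition matrix $P$, has a deterministic speed and entropy,
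\[
v=\lim_k \tfrac1k\dist(X_0,X_k)>0,\qquad h=\lim_k-\tfrac1k\log P^k(X_0,X_k)>0 .
\]
With $D=\min(d,\log n)$, define
\[
\te=\frac{\log n}{h},\qquad \tg=\frac{n^{2/d}\log D}{v},\qquad t_*=\max(\te,\tg).
\]

\begin{theorem}\label{thm:typical}
Let $\lambda>1$ and assume \eqref{eq:dim}. With high probability (w.h.p.) $|\cL_n|=(1-q+o(1))n$ and all other components have $O(\log n)$ vertices. If $x$ is a uniform vertex of $\cL_n$, then for every $\delta\in(0,1)$,
\[
\tv_x((1-\delta)t_*)\to1\quad\text{and}\quad \tv_x((1+\delta)t_*)\to0\qquad\text{in probability.}
\]
\end{theorem}

\begin{theorem}\label{thm:worst}
Let $\lambda>1$ and assume \eqref{eq:dim}. For all $\varepsilon,\delta\in(0,1)$ there is $C=C(\lambda,\varepsilon,\delta)$ such that w.h.p.
\[
\max\{(1-\delta)\tg,\;C^{-1}\log^2n\}\le\tm(\varepsilon)\le(1+\delta)\tg+C\log^2n .
\]
\end{theorem}

We say that there is \emph{worst-case cutoff} if $\tm(\varepsilon)/\tm(1/4)\to1$ in probability for every $\varepsilon\in(0,1)$.

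\begin{corollary}\label{cor:cutoff}
Under the same assumptions, there is worst-case cutoff if and only if $\tg/\log^2n\to\infty$.
\end{corollary}

If $d\sim a\log n/\log\log n$, then $\tg=(\log n)^{2/a+o(1)}$, and there are three phases.
\begin{itemize}
\item For $a<1$ the walk has cutoff at $\tg$, both from a typical vertex and from the worst one.
\item For $1<a<2$ it has cutoff at $\tg$ from a typical vertex. From the worst vertex it needs time $\Theta(\log^2n)$ and has no cutoff.
\item For $a>2$ both statements are as in the Erd\H{o}s--R\'enyi graph: cutoff at $\te$ from a typical vertex, and time $\Theta(\log^2 n)$ from the worst one.
\end{itemize}
We expect cutoff at $\tg$ also when $d\to\infty$ with $d=O(\sqrt{\log n})$. We do not prove this. In that range the walk may meet many cycles before it mixes, and our method does not apply.

\medskip
\textbf{Proof strategy.}
Under \eqref{eq:dim}, a typical trajectory of length $t_*$ sees a PGW tree. Its loop erasure has about $vt_*$ edges, and these edges form a random walk on the sphere. The lower bounds express that the walk must spread over $n$ vertices, and that this spherical walk must forget its starting direction.

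The upper bounds use no spectral gap estimate. We define a class of \emph{nice} trajectories that carries almost all the probability. We then show that, for all $x$ and $y$ simultaneously, nice trajectories from $x$ to $y$ have total weight at most $(1+o(1))\pi(y)$. Bounding such a weight through its high moments, by sending many walkers into a gradually revealed graph, is an idea of Bordenave, Caputo and Salez \cite{BCS}.

Two new difficulties arise here. The edges are dependent, and the trajectories may be much longer than $\log n$, so that the possible trajectories cover the graph many times over. We classify a walker by its contacts with the region that earlier walkers have revealed. Walkers that mostly stay in this region are controlled by entropy. Walkers with two or more contacts are controlled by the geometry of the sphere. A walker with one contact is cut, at an edge that it crosses only once, into two walks on trees, and this yields the exact constant. Finally, an isoperimetric inequality for small sets handles the worst starting vertex.

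\medskip
\textbf{Further related work.}
Penrose \cite{Pen} proved that the critical average degree of continuum percolation tends to $1$ as $d\to\infty$. The giant component on manifolds of fixed dimension is studied in \cite{DGM}. For constant average degree, the spherical RGG can be distinguished from the Erd\H{o}s--R\'enyi graph when $d\ll\log^3n$ \cite{BDER}, and cannot when $d\ge\log^{36}n$ \cite{LMSY1}. In the latter range our theorems reduce to those of \cite{FR,BKW,BLPS}. The transitions found here occur at much smaller dimensions. Bounds on the second eigenvalue of high-dimensional RGGs with growing degree appear in \cite{LMSY2}.

Brownian motion on high-dimensional spheres has cutoff \cite{SC}, and $\tg$ is the corresponding time, slowed down by the factor $1/v$. Competition between entropy and a global bottleneck also occurs in graphs with community structure \cite{HSS}. For recent results on other spatial models, see \cite{MS} on long-range percolation and \cite{BHSSS} on small-world networks.

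\medskip
\textbf{Conventions and notation.}
Limits are taken as $n\to\infty$. Positive constants $c,C$ may change from line to line, and may depend on $\lambda$ and on other fixed parameters. In an expression $C\alpha$, the constant does not depend on $\alpha$. For a vertex set $A$, we write $\partial A$ for its outer vertex boundary and $\vol(A)$ for the sum of its degrees. The matrix $P$ is the transition matrix of the discrete-time walk. Assumption \eqref{eq:dim} will be used through
\begin{equation}\label{eq:scales}
D^2\gg\log n,\qquad t_*\ge c\log n\ge cD,\qquad \log t_*=o(D).
\end{equation}

\medskip
\textbf{Organization.}
Section~\ref{sec:prelim} collects estimates on the sphere, on trees and on small subgraphs of the RGG. Section~\ref{sec:upper}, the main part of the paper, proves the upper bounds. Section~\ref{sec:lower} proves the lower bounds and Corollary~\ref{cor:cutoff}.

\section{Preliminaries and auxiliary lemmas}\label{sec:prelim}

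\subsection{Markov chains and probability}
We use the multivariate Mecke formula and the Poincar\'e inequality for Poisson processes \cite[Theorems 4.4 and 18.7]{LaP}. The latter states that
\begin{equation}\label{eq:poincare}
\operatorname{Var}F(V)\le n\int\E\big(F(V\cup\{w\})-F(V)\big)^2\,\sigma(dw).
\end{equation}
On every locally finite graph, the Carne--Varopoulos bound \cite[Theorem 13.4]{LyP} gives
\begin{equation}\label{eq:CV}
P^s(x,y)\le2\sqrt{\deg y/\deg x}\;e^{-\dist(x,y)^2/2s}.
\end{equation}
If $\tau_{\mathrm{rel}}$ is the inverse spectral gap, then $\tm(\varepsilon)\ge\tau_{\mathrm{rel}}\log(1/2\varepsilon)$ \cite[Chapter 20]{LeP}.

\subsection{Caps and the ball walk}
Call two distinct points \emph{twins} if their angular distance is at most $r/2$. Twins in $V$ are adjacent.

\begin{lemma}\label{lem:caps}
We have $n^{-2/d}\le\sin^2r\le(1+o(1))n^{-2/d}$. There is $c_0>0$ such that the following holds with $\eta=e^{-c_0D}$. The twins of a point form a set of measure at most $\eta p$, and $\sigma(N(x)\cap N(y))\le\eta p$ whenever $x\ne y$ are not twins.
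\end{lemma}

\begin{proof}
A cap of radius $\varphi\le\pi/2$ has measure
\[
A(\varphi)=c_d\sin^d\varphi\int_0^1\frac{u^{d-1}\,du}{\sqrt{1-u^2\sin^2\varphi}},\qquad c_d=\Theta(\sqrt d).
\]
So $A(\varphi)/\sin^d\varphi$ increases from $c_d/d$ to $1/2$. This gives the bounds on $\sin r$, and also
\begin{equation}\label{eq:cap}
A(\varphi)\le p\,(\sin\varphi/\sin r)^d\qquad(\varphi\le r).
\end{equation}
In particular $A(r/2)\le2^{-d/2}p$.

If $x\neq y$ are not twins, then $N(x)\cap N(y)$ lies in a cap around their midpoint whose radius $r'$ satisfies $\cos r'=\cos r/\cos(r/4)$. Since
\[
\sin^2r'/\sin^2r=1-\tan^2(r/4)\cot^2r\le1-\tfrac1{16}\cos^2r,
\]
its measure is at most $p\exp(-d\cos^2r/32)$. It remains to check that $d\cos^2r\ge cD$. This is clear if $\cos r\ge1/2$. Otherwise it follows from the Gaussian lower bound $p=A(r)\ge c\exp(-Cd\cos^2r)$.
\end{proof}

The \emph{ball walk} $(Y_i)$ jumps from $x$ to a uniform point of $N(x)$. It is reversible with respect to $\sigma$. Let $K_\ell(x,y)$ be its $\ell$-step density and put $K^*_\ell=\sup K_\ell$, which is nonincreasing in $\ell$. Write $\ell_*=v\tg=n^{2/d}\log D$.

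\begin{lemma}\label{lem:ball}
Fix $\delta\in(0,1)$ and $c>0$. In (i) and (ii), let $L\ge cD$ with $\log L=o(D)$.
\begin{enumerate}[label=(\roman*)]
\item We have $\log K_L^*\le o(1)+C\,\dfrac{D}{\log D}\,\dfrac{\ell_*}{L}$.
\item If $L\ge(1+\delta)\ell_*$, then w.h.p.\ $K_{j-i}(Y_i,Y_j)\le1+o(1)$ simultaneously for all $0\le i\le\delta L/100$ and $L-\delta L/100\le j\le L$.
\item If $\ell_*\ge c\log n$ and $L\le(1-\delta)\ell_*$, then w.h.p.\ $\ip{Y_0}{Y_L}\ge d^{-1/2+\delta/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following facts on spherical harmonics \cite[Chapter 2]{AH}. Let $\varphi$ be the angle of one step, and let $U$ be a coordinate of an independent uniform point of $S^{d-1}$. The normalized Gegenbauer polynomials are $G_j(u)=\E(u+\mathrm iU\sqrt{1-u^2})^j$. The ball walk has eigenvalues $\rho_j=\E G_j(\cos\varphi)$ with multiplicities $\mu_j$, and for $\ell\ge2$ and $0\le z<1$,
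\[
K_\ell(x,y)=\sum_j\mu_j\rho_j^\ell G_j(\ip xy),\qquad
\sum_j\mu_j\rho_j^2=\frac1p,\qquad
\sum_j\mu_jz^j\le(1-z)^{-d-1}.
\]
In particular,
\begin{equation}\label{eq:moments}
\E\ip{Y_0}{Y_L}=\rho_1^L,\qquad \E\ip{Y_0}{Y_L}^2=\frac{1+d\rho_2^L}{d+1},
\end{equation}
where $\rho_1=\E\cos\varphi\ge\cos r$ and $\rho_2\le\E\cos^2\varphi$.

Fix $\zeta>0$ small in terms of $\delta$. Put $b=e^{-\zeta D/d}$ and $z=(1-b^4n^{-2/d})^{1/2}$. By \eqref{eq:cap}, the event $\sin\varphi\le b\sin r$ has probability at most $b^d$. The event $1-U^2\le b^2$ is a union of two caps of $S^{d-1}$ and has probability at most $b^{d-1}$. Outside these events, $|\cos\varphi+\mathrm iU\sin\varphi|^2=1-(1-U^2)\sin^2\varphi\le z^2$. Hence
\[
|\rho_j|\le z^j+2e^{-\zeta D/2}.
\]

Let $\ell\ge cD$ with $\log\ell=o(D)$. If $z^j\ge e^{-\zeta D/4}$, then $|\rho_j|^\ell\le(1+o(1))z^{j\ell}$. The remaining $j$ contribute at most $(3e^{-\zeta D/4})^{\ell-2}/p$ to $K_\ell$, which is $o(1)$ because $D^2\gg\log n$. Moreover $|G_j(\ip xy)|\le\E Z^j$ with $Z=\min(1,|\ip xy|+|U|)$. Therefore
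\begin{equation}\label{eq:kernel}
K_\ell(x,y)\le o(1)+(1+o(1))\,\E(1-z^\ell Z)^{-d-1}.
\end{equation}

If $d>\log n$, then $z^2\le\min(1-e^{-3},3\log n/d)$. So $dz^\ell\to0$ and $K^*_\ell\le1+o(1)$, which gives (i) and (ii).

Now let $d\le\log n$. Then $z^\ell\le d^{-e^{-4\zeta}\ell/(2\ell_*)}$, and (i) follows from \eqref{eq:kernel} and the inequality $-\log(1-e^{-u})\le1/u$.

For (ii), let $\ell=j-i$. If $L\ge3\ell_*$, then again $dz^\ell\to0$. Otherwise $n^{2/d}\to\infty$, so $r^2\sim n^{-2/d}$, and $z^\ell\le d^{-1/2-\delta/6}$. The variable $\sqrt d\,U$ is uniformly sub-Gaussian. By \eqref{eq:kernel} it therefore suffices to show that w.h.p.\ all the inner products $|\ip{Y_i}{Y_j}|$ in question are at most $d^{-1/2+\delta/12}$.

Let $a=\lfloor\delta L/100\rfloor$, and take $Y_0$ uniform. Given $Y_a$ and $Y_{L-a}$, the sequences $\rho_1^{-i}Y_{a-i}$ and $\rho_1^{-j}Y_{L-a+j}$ are independent martingales. Applying Doob's inequality to each of them, and then \eqref{eq:moments}, gives
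\[
\E\max_{i\le a,\ j\ge L-a}\ip{Y_i}{Y_j}^2\le16\rho_1^{-4a}\,\E\ip{Y_0}{Y_L}^2\le Cd^{\,2\delta/25-1}.
\]
Here we used $\rho_1^{-a}\le d^{\delta/50}$ and $|\rho_2|^L\le(1+o(1))z^{2L}\le2/d$. Markov's inequality completes (ii).

In (iii) we have $D=d$ and $r^2\sim n^{-2/d}=O(\log d/\log n)$. So $\rho_1^L\ge d^{-1/2+\delta/2-o(1)}$. Also $0\le\rho_2\le\rho_1^2+r^4$ and $Lr^4\to0$. By \eqref{eq:moments}, the variance of $\ip{Y_0}{Y_L}$ is $o(\rho_1^{2L})$, and Chebyshev's inequality applies.
\end{proof}

\subsection{Random walks on Galton--Watson trees}
Join the roots $X_{-1},X_0$ of two independent PGW trees by an edge. On the resulting tree, let $(X_k)_{k\ge0}$ and $(X_{-1-k})_{k\ge0}$ be independent simple random walks. Write $\bP$ for the joint law. Seen from $X_0$, the tree is a PGW tree biased by the degree of its root. The event $\cS$ that it is infinite has probability $\vartheta=1-q^2$.

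Lyons, Pemantle and Peres \cite[Section 3]{LPP} showed that the tree seen from the walk is stationary and reversible, and that given $\cS$ it is ergodic and the speed is positive. See also \cite[Chapter 17]{LyP}. Kingman's theorem then gives the entropy $h$, which is positive by \eqref{eq:CV}.

Let $\xi>0$ be the probability that $(X_k)_{k\ge0}$ never visits $X_{-1}$. By the ergodic theorem, almost surely on $\cS$,
\begin{equation}\label{eq:range}
|\{X_0,\dots,X_k\}|/k\to\xi/\vartheta,
\end{equation}
and the steps whose edge is crossed only once by the two-sided walk have density
\begin{equation}\label{eq:cut}
g=\xi^2/\vartheta .
\end{equation}
Indeed, $X_0$ is unvisited at negative times with probability $\xi$. The edge $X_{-1}X_0$ is crossed only once if and only if neither of the two walks crosses it, and these are independent events of probability $\xi$.

A trajectory on a tree has a \emph{hairpin of depth $R$} if it visits a vertex, later reaches distance $R$ from that vertex, and later still returns to it.

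\begin{lemma}\label{lem:hairpin}
The $\bP$-probability that $(X_0,\dots,X_k)$ has a hairpin of depth $R$ is at most $Cke^{-cR}$.
\end{lemma}

\begin{proof}
By stationarity it suffices to consider hairpins based at $X_0$ at time $0$. Consider a path $z_0=X_0,z_1,\dots,z_R$. For $0<i<R$, let $\mathcal C_i$ be the effective conductance from $z_i$ to infinity off the path. The walk from $z_R$ hits $z_0$ with probability at most $\prod_i(1+\mathcal C_i)^{-1}$.

Let $\mathcal C$ be the conductance of a PGW tree from its root to infinity. Since infinite PGW trees are transient, $\E(1+\mathcal C)^{-b}\to q$ as $b\to\infty$. As $\lambda q<1$, we can fix $b\ge1$ with $\lambda\E(1+\mathcal C)^{-b}<1$. By Jensen's inequality and the Poisson offspring law,
\[
\Big(\bE\max_{\text{paths}}\prod_i(1+\mathcal C_i)^{-1}\Big)^b\le\bE\sum_{\text{paths}}\prod_i(1+\mathcal C_i)^{-b}=(\lambda+1)\big(\lambda\E(1+\mathcal C)^{-b}\big)^{R-1}. \qedhere
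\]
\end{proof}

Let $\Gamma$ be a finite graph, and form $\widehat\Gamma$ by making some of its vertices the roots of independent PGW trees. A step of the walk on $\widehat\Gamma$ is \emph{fresh} if it leads to a vertex outside $\Gamma$ that was not visited before. For the walk started at $x\in\Gamma$, let $f_x(s)$ be the probability, averaged over the trees, that step $s$ is fresh.

\begin{lemma}\label{lem:fresh}
For intervals $I$ with $|I|\to\infty$, we have $\sum_{s\in I}f_x(s)\le(\xi/\vartheta+o(1))|I|$, uniformly in $\widehat\Gamma$, in $x$ and in the position of $I$.
\end{lemma}

\begin{proof}
The first fresh step in $I$ starts an excursion, which lasts until its edge is recrossed. The next fresh step after that starts a second excursion, and so on. Given the past, each excursion has the law of $(X_k)_{k\geq 0}$ under $\bP$, stopped on hitting $X_{-1}$. So the expected number of excursions is at most $1/\xi$. By \eqref{eq:range} and bounded convergence, the expected number of vertices that one excursion visits in its first $|I|$ steps is $(\xi\cdot\xi/\vartheta+o(1))|I|$. Multiplying these two quantities gives the bound.
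\end{proof}

\subsection{Preliminaries on random geometric graphs}
We reveal $V$ gradually, starting from one or two points added at fixed positions. To \emph{expand} a revealed point $u$ is to reveal all points in $N(u)$. Those not revealed before are the \emph{children} of $u$. Given the past, they form a Poisson process on the part of $N(u)$ not covered by the caps of points expanded earlier.

A \emph{marked tree} is a PGW tree in which each child is placed independently and uniformly in the cap of its parent. Along any self-avoiding path of a marked tree, the relative positions are those of a ball walk. Put $M=\eta^{-1/10}$.

\begin{lemma}\label{lem:coupling}
Suppose that at most $M$ points have been revealed, and that $u$ is an unexpanded one with no twin among them. Consider any further exploration that expands only $u$ and its descendants. It can be coupled with the same exploration of a marked tree rooted at $u$ so that, with probability $1-o(1)$, the following holds until $M$ further points have been revealed. The two explorations agree, and among the revealed points no descendant of $u$ has a twin, or a neighbor other than its parent and its children.
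\end{lemma}

\begin{proof}
Place the children of the marked tree one at a time. The true children are obtained by deleting those that fall in the caps of points expanded earlier. Suppose that the conclusion has held so far. Then the current parent has no twin among the revealed points. By Lemma~\ref{lem:caps}, the next child is a twin of a revealed point, or is adjacent to a revealed point other than its parent, with probability at most $4M\eta$. Finally, $M^2\eta\to0$.
\end{proof}

The next lemma is the isoperimetric inequality that we need. Let $\Delta=\lceil2\log n/\log\log n\rceil$ and $\kappa=1+\Delta/D$.

\begin{lemma}\label{lem:iso}
There are constants $c,C,C_1$ such that w.h.p.\ all degrees are at most $\Delta$, and every connected set $A$ with $|A|\le M$ satisfies
\[
\vol(A)\le C\kappa(|A|+\log n),\qquad\text{and}\qquad|\partial A|\ge c|A|\ \text{ if }|A|\ge C_1\log n .
\]
\end{lemma}

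\begin{proof}
The degree bound is a Poisson tail estimate. Let $s\le M^2$. By the formulas of Mecke and Cayley, the expected number of connected sets of size $s$ with a given property is at most $n(e\lambda)^s$ times the following quantity. It is the maximum, over trees with $s$ vertices, of the probability that the property holds when the tree is embedded by independent ball-walk steps and added to $V$.

Order the vertices of the tree so that parents precede children. Call a vertex \emph{special} if it is a twin of an earlier vertex, or is adjacent to two earlier non-special vertices. No two non-special vertices are twins. By Lemma~\ref{lem:caps}, each vertex is therefore special with conditional probability at most $s^2\eta\le\eta^{1/2}$. So there are more than $u_s=C(s+\log n)/D$ special vertices with probability at most $2^s\eta^{u_s/2}$. For large $C$ this beats the factor $n(e\lambda)^s$, and we may discard this event.

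The non-special vertices induce a forest. Hence w.h.p.\ every connected set of size $s\le M^2$ spans at most $s+\Delta u_s\le C\kappa(s+\log n)$ edges.

Given the embedding, $|\partial A|$ is Poisson with mean between $\lambda(s-u_s-s^2\eta)$ and $\lambda s$. The Poisson upper tail shows that w.h.p.\ $|\partial A|\le C(s+\log n)$ for all the sets considered. Applying the edge bound to $A\cup\partial A$ gives the bound on $\vol(A)$.

For $s\ge\log n$ the mean of $|\partial A|$ is $(1-o(1))\lambda s$. So $|\partial A|<cs$ has probability at most $\exp(-(\lambda-c\log(e\lambda/c)-o(1))s)$. Since $e\lambda e^{-\lambda}<1$, the union bound over $s\ge C_1\log n$ succeeds when $c$ is small and $C_1$ is large.
\end{proof}

Let $V^*$ be the set of vertices in components of size at least $C_1\log n$. By Lemma~\ref{lem:coupling}, $\E|V^*|\sim(1-q)n$ and $\E\vol(V^*)\sim\vartheta\lambda n$. Adding a point $w$ changes these two quantities by $O((1+\deg w)\log^2n)$. So by \eqref{eq:poincare}, w.h.p.
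\begin{equation}\label{eq:giant}
|V^*|=(1-q+o(1))n,\qquad\vol(V^*)=(1+o(1))\vartheta\lambda n .
\end{equation}

The following consequence of isoperimetry is proved by a standard level-set argument; compare \cite{LMS}.

\begin{lemma}\label{lem:exit}
On the event of Lemma~\ref{lem:iso}, if $x\in V^*\cap A$ and $|A|\le M$, then the walk from $x$ leaves $A$ within $C\kappa\log^2n$ steps in expectation.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:iso}, the component of $x$ has more than $M$ vertices. Let $F$ be the potential of the unit current from $x$ to $A^c$, with $F=0$ on $A^c$, and let $A_u=\{F>u\}$. The expected exit time is $\sum_yF(y)\deg y=\int_0^{F(x)}\vol(A_u)\,du$.

Each $A_u$ with $0\le u<F(x)$ is connected, and the potential drops along the edges leaving it sum to $1$. So if $|\partial A_u|\ge b$, at least $b/2$ vertices of $\partial A_u$ have $F\ge u-2/b$. Hence either $u<3/b$, or $|A_{u-3/b}|\ge|A_u|+b/2$.

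Taking $b=1$, the levels $u$ with $|A_u|<C_1\log n$ have total length $O(\log n)$. They contribute $O(\kappa\log^2n)$ to the integral. For $s\ge C_1\log n$, taking $b=cs$, the levels with $s\le|A_u|<2s$ have total length $O(1/s)$. They contribute $O(\kappa)$, and there are $O(\log n)$ dyadic values of $s$.
\end{proof}

\section{Upper bounds on the mixing time}\label{sec:upper}

Fix $\delta\in(0,1)$, and then fix $\alpha>0$ small in terms of $\lambda$ and $\delta$. Put
\[
t=(1+\delta)t_*,\qquad R=\big\lceil\sqrt{D\log t}\,\big\rceil,\qquad m=\lceil\log^2n\rceil,\qquad C_0=2(\lambda+1)/\vartheta .
\]
By \eqref{eq:scales}, $\log t\ll R\ll D$. A \emph{$t$-walker} is a discrete-time walk that makes $k$ steps with probability $a_k=e^{-t}t^k/k!$.

A trajectory $\gamma=(\gamma_0,\dots,\gamma_k)$ with $|k-t|\le t^{2/3}$ is \emph{nice} if it has the following properties.
\begin{enumerate}[label=(N\arabic*)]
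\item No vertex of $\gamma$ has a twin, and the vertices within distance $R+1$ of $\gamma$ induce a tree. The path $\beta=(\beta_0,\dots,\beta_L)$ from $\gamma_0$ to $\gamma_k$ in this tree is called the \emph{spine}.
\item The trajectory has no hairpin of depth $R$.
\item $\sum_{i\le k}\deg\gamma_i\le C_0t$.
\item At least $(g-\alpha)t$ edges are crossed exactly once. Any $\alpha t/2$ consecutive edges of $\beta$ include such an edge.
\item $K_{j-i}(\beta_i,\beta_j)\le1+\alpha$ whenever $i\le\alpha t$ and $j\ge L-\alpha t$.
\item $W(\beta,k)\le e^{-(h-\alpha)t}$. Here $W(\beta,k)$ is the probability that the $k$-step walk from $\beta_0$ stays within distance $R$ of $\beta$ and ends at $\beta_L$.
\end{enumerate}
Edges crossed exactly once lie on the spine. By (N2), a nice trajectory stays within distance $R$ of its spine.

Let $Q(x,y)\le H_t(x,y)$ be the probability, given the graph, that a $t$-walker from $x$ is nice and ends at $y$. Let
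\[
\cW=\Big\{x:\sum_yQ(x,y)\ge1-\alpha\Big\}.
\]

\begin{lemma}\label{lem:nice}
Under $\bP(\cdot\mid\cS)$, with the tree marked, a $t$-walker from $X_0$ satisfies (N2)--(N6) w.h.p. The expected number of vertices within distance $R+2$ of its trajectory is $e^{o(D)}$. In the RGG, $|V^*\setminus\cW|=o(n)$ w.h.p.
\end{lemma}

\begin{proof}
Property (N2) follows from Lemma~\ref{lem:hairpin}, since $R\gg\log t$. Properties (N3) and (N4) follow from the ergodic theorem and \eqref{eq:cut}. The spine has length $(v+o(1))t\geq(1+\delta/2)\ell_*$, so (N5) follows from Lemma~\ref{lem:ball}(ii). Property (N6) holds because $W(\beta,k)\le P^k(X_0,X_k)$. By stationarity, the expected size of the neighborhood is $O(t\lambda^{R+2})=e^{o(D)}$.

Now add a point $x$ to $V$. Apply Lemma~\ref{lem:coupling} to the exploration that decides whether $x\in V^*$ and expands all vertices within distance $R+1$ of a $t$-walker from $x$. On the event that the root is not isolated, the PGW law has density at most $\lambda$ with respect to $\bP$. Hence the probability that $x\in V^*$ and the walker is not nice is $o(1)$. The Mecke formula and Markov's inequality finish the proof.
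\end{proof}

The upper bounds rest on the following two results.

\begin{proposition}\label{prop:pointwise}
W.h.p., for all $x,y\in V$,
\[
Q(x,y)\le(1+C\alpha)\frac{\deg y}{\vartheta\lambda n}.
\]
\end{proposition}

\begin{proposition}\label{prop:hit}
There is $C$ such that w.h.p., from every $x\in V^*$, the walk visits $\cW$ within $C\kappa\log^2n$ steps with probability at least $\xi/12$.
\end{proposition}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:typical} and~\ref{thm:worst}]
Let $\pi^*(y)=\deg y/\vol(V^*)$ for $y\in V^*$. By Proposition~\ref{prop:pointwise} and \eqref{eq:giant}, w.h.p.\ every $x\in\cW\cap V^*$ satisfies $\min(H_t(x,\cdot),\pi^*)\ge Q(x,\cdot)/(1+C\alpha)$. Hence
\[
\|H_t(x,\cdot)-\pi^*\|_{\mathrm{TV}}\le C\alpha .
\]
In particular, the component of such an $x$ has $\pi^*$-measure larger than $1/2$. By Proposition~\ref{prop:hit}, every component of $V^*$ meets $\cW$. So $V^*=\cL_n$ and $\pi^*=\pi$, which with \eqref{eq:giant} gives the claims on component sizes. Since $\alpha$ is arbitrarily small, Lemma~\ref{lem:nice} gives the upper bound in Theorem~\ref{thm:typical}.

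Iterating Proposition~\ref{prop:hit}, the continuous-time walk from any vertex of $\cL_n$ visits $\cW$ by time $C\kappa\log^2n$ with probability at least $1-\alpha$. The strong Markov property gives $\tm(\varepsilon)\le t+C\kappa\log^2n$ when $\alpha$ is small in terms of $\varepsilon$. We have $t\le(1+\delta)\tg+C\log n$, so this suffices if $\kappa\le21$. If $\kappa>21$, then $d\le\log n/(9\log\log n)$, and $\kappa\log^2n\le\log^3n=o(\tg)$. As $\delta$ is arbitrary, the upper bound in Theorem~\ref{thm:worst} follows.
\end{proof}

\subsection{The pointwise bound}
We first treat walkers that mostly stay in a small known set. This estimate is deterministic.

\begin{lemma}\label{lem:old}
Let $\Gamma$ be any vertex set with $x,y\in\Gamma$ and $|\Gamma|\le t^4$. Given the graph, the probability that a $t$-walker from $x$ is nice, ends at $y$, and has at most $\alpha t$ spine vertices outside $\Gamma$ is at most $n^{-1-\delta/2}$.
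\end{lemma}

\begin{proof}
By (N2) and (N6), for each $k$ the nice trajectories with a given spine have total probability at most $e^{-(h-\alpha)t}$. We count the possible spines.

Fix the length $L\le2t$ and split $\{0,\dots,L\}$ into blocks of $R$ consecutive indices. For each block in which the spine meets $\Gamma$, record one such index and the vertex there. In the first block, record $x$. There are at most $(1+R|\Gamma|)^{2t/R+1}=e^{o(t)}$ records, because $R\gg\log t$.

By (N1), the spine is determined between the recorded vertices of two consecutive blocks, since it is the only path of that length between them. At most $\alpha t/R$ blocks miss $\Gamma$. So at most $3\alpha t+R\le4\alpha t$ steps remain undetermined.

For each of these steps in turn, write one bit for every neighbor of the current vertex, with a $1$ marking the chosen neighbor. By (N3) this string has length at most $C_0t$, and it contains at most $4\alpha t$ ones. Together with the record, it determines the spine.

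The number of spines is therefore at most $\exp(Ct\,\alpha\log(1/\alpha))$, with $C$ independent of $\alpha$. Since $ht\ge(1+\delta)\log n$, the lemma follows for small $\alpha$.
\end{proof}

Now suppose that a set $U\ni x,y$ has been expanded, and let $\Gamma$ be the set of revealed points, viewed as an induced subgraph. Points outside $\Gamma$ are called \emph{new}. A trajectory from $x$ to $y$ with $|k-t|\le t^{2/3}$ steps is \emph{admissible} if the following hold:
\begin{itemize}
\item its vertices have no twins, and together with their neighbors they induce a tree;
\item it satisfies (N2)--(N5), and more than $\alpha t$ vertices of its spine are new;
\item[(U)] every segment of the spine that has $R$ edges and lies in $\Gamma$ is the only path with $R$ edges in $\Gamma$ between its endpoints.
\end{itemize}
A nice trajectory from $x$ to $y$ with more than $\alpha t$ new spine vertices is admissible. Admissibility can be decided by expanding only the vertices that are visited.

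\begin{lemma}\label{lem:new}
Suppose that $|\Gamma|\le t^4$ and $\deg y\geq1$. Given the exploration so far, the probability that a $t$-walker from $x$ is admissible is at most $(1+C\alpha)\deg y/(\vartheta\lambda n)$.
\end{lemma}

\begin{proof}
Expand each vertex when the walker first visits it, and reveal its children one at a time. For an admissible trajectory, let $\cT$ be the tree induced by its vertices and their neighbors, rooted at $x$. The parent in $\cT$ of a new vertex is the vertex whose expansion revealed it. A \emph{contact} is a new vertex of $\cT$ that has a neighbor in $\Gamma$ other than its parent. The spine ends in $\Gamma$, so every maximal run of new vertices on the spine ends with a contact.

\smallskip
\emph{Step 1: some contact is far from the previous one.}
Suppose that there are $J\ge1$ contacts. They divide the sequence of newly revealed points into \emph{epochs}, each ending with a contact. The \emph{age} of a point is the number of its consecutive ancestors, starting with the point itself, that were revealed in its epoch.

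Every new spine vertex belongs to one of these $J$ epochs. So some epoch contains $s>\alpha t/J$ spine vertices $b_1,\dots,b_s$. They are consecutive on the spine, since the end of a run closes an epoch. Let $b$ be the contact that closes this epoch, and assume $s>R+1$. When $b$ is revealed, the walker has already visited $b_{s-1}$. By (N2), $b$ is then a descendant of $b_{s-1-R}$.

The path in $\cT$ from $b_1$ to $b$ avoids $\Gamma$, since otherwise it would contain an earlier contact of the same epoch. So $b$ has age at least $s-R-1$. Put $J_0=\lceil3\log n/\log(1/\eta)\rceil$. For $J\le J_0$ we have $t/J\ge cD\gg R$. Hence some contact has age at least
\[
\ell_J=\lceil\alpha t/(2J)\rceil\ge cD .
\]

\smallskip
\emph{Step 2: several contacts are unlikely.}
Consider the following \emph{free process}. Each expansion creates a Poisson$(\lambda)$ number of children, uniform in the whole cap of the parent. Each child is joined to its parent and to the vertices of $\Gamma$ adjacent to it, and the walker moves on the resulting graph.

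On admissible outcomes, the walker has the same transition probabilities in the true process and in the free one. Each expanded cap meets the earlier ones in measure at most $2t^4\eta p$, because visited vertices have no twins. So on admissible outcomes the true law has density at most $\exp(Ct^5\eta)\le2$ with respect to the free law.

Stop the free process when it has created $t^2$ points, or when the walker visits a vertex with a twin in $\Gamma$. Admissible outcomes are not stopped. Given the past at the beginning of an epoch, we have three bounds.
\begin{enumerate}[label=(\alph*)]
\item The probability of a further contact is at most $t^6\eta$.
\item The probability that the next contact has age at least $\ell$ is at most $t^6pK_\ell^*$.
\item The probability that, in addition, it has two neighbors in $\Gamma$ that are not twins is at most $t^{10}\eta pK^*_\ell$.
\end{enumerate}
Bound (a) is Lemma~\ref{lem:caps}, summed over $t^2$ points and $t^4$ vertices of $\Gamma$. For (b) and (c), modify the process by ignoring all later contact edges and the stopping rule for twins. This changes nothing up to the next contact of an unstopped process. In the modified process, the genealogy and the moves of the walker are independent of the later displacements. A point of age at least $\ell$ therefore has conditional density at most $K^*_\ell$. A union bound and Lemma~\ref{lem:caps} give (b) and (c).

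By Lemma~\ref{lem:ball}(i), $K^*_{\ell_J}\le e^{J\cdot o(D)}$. Also $t=e^{o(D)}$. So the probability of an admissible trajectory with $J\ge2$ is at most
\[
2(t^6\eta)^{J_0}+2\sum_{J=2}^{J_0}J\,(t^6\eta)^{J-1}\,t^6p\,K^*_{\ell_J}=o(1/n).
\]
If $J=1$, the contact lies on the spine. Its neighbors then belong to $\cT$, so no two of them are twins. By (c), the probability that it has two neighbors in $\Gamma$ besides its parent is $o(1/n)$ as well.

\smallskip
\emph{Step 3: cutting a trajectory with one contact.}
In the remaining case there is one contact, and it has one neighbor in $\Gamma$ besides its parent. The spine runs in $\Gamma$ from $x$ to some $x'=\beta_i$. It then follows an \emph{ear} of $\ell=j-i>\alpha t$ edges with new interior vertices, reaching some $y'=\beta_j$, and continues in $\Gamma$ to $y$.

Let $B$ be the set of visited vertices outside $U$, and let $\nu$ be the number of new visited vertices. For $u\in B$, let $e_u$ be the number of new unvisited neighbors of $u$. The \emph{shape} consists of the numbers $e_u$ and of the trajectory, with its new vertices labeled in order of appearance. The shape determines the degrees of all visited vertices.

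We bound the probability of a shape by the Mecke formula. The placements of the $\nu$ new vertices that produce the traversed edges have $\sigma^{\otimes\nu}$-measure $p^{\nu+1}K_\ell(x',y')$. We may restrict to placements in which visited vertices have no twins. Then the caps of $B$ cover unexplored measure at least $|B|p-Ct^5\eta p$. So the shape has probability at most
\begin{equation}\label{eq:shape}
(1+o(1))\,a_k\,p\,K_\ell(x',y')\,\lambda^\nu\prod_{u\in B}\frac{e^{-\lambda}\lambda^{e_u}}{e_u!}\prod_{i=0}^{k-1}\frac1{\deg\gamma_i}.
\end{equation}

Let $\widehat\Gamma$ be the graph $\Gamma$ with a PGW tree rooted at each vertex of $\Gamma\setminus U$. Say that step $s$ is a \emph{cut} if its edge is crossed exactly once and has two new endpoints. A cut splits the shape into two shapes on $\widehat\Gamma$:
\[
(\gamma_0,\dots,\gamma_{s-1},\text{a fresh step})\qquad\text{and}\qquad(\gamma_k,\dots,\gamma_s,\text{a fresh step}).
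\]
They have $s$ and $k+1-s$ steps, and together they determine the original shape and the cut.

Let $P^+$ and $P^-$ be their probabilities for the walks on $\widehat\Gamma$ from $x$ and from $y$. In such a probability, a vertex with $b$ labeled children and $e_u$ other children contributes the factor $\lambda^b\,e^{-\lambda}\lambda^{e_u}/e_u!$. The sets $\{\gamma_0,\dots,\gamma_{s-1}\}$ and $\{\gamma_s,\dots,\gamma_k\}$ are disjoint, and there are $\nu+2$ labeled children in total. Hence
\[
P^+P^-=\lambda^{\nu+2}\prod_{u\in B}\frac{e^{-\lambda}\lambda^{e_u}}{e_u!}\prod_{i=0}^{k}\frac1{\deg\gamma_i}.
\]
Thus, for each choice of a cut, \eqref{eq:shape} equals
\begin{equation}\label{eq:split}
(1+o(1))\,a_k\,K_\ell(x',y')\,\frac{\deg y}{\lambda n}\,P^+P^- .
\end{equation}

\smallskip
\emph{Step 4: ears that miss a long part of the spine.}
Suppose that $i>\alpha t$. The case $j<L-\alpha t$ is the same, with $P^-$ in place of $P^+$. By (N4) there is a cut, and by Lemma~\ref{lem:ball}(i) we have $K_\ell\le e^{o(D)}$.

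The first $R\lfloor\alpha t/R\rfloor\ge\alpha t/2$ edges of the spine form a path in $\Gamma$. By (U), this path is determined by every $R$-th vertex, so there are at most $|\Gamma|^{\alpha t/R}=e^{o(t)}$ such paths. Lift the walk on $\widehat\Gamma$ to the universal cover. For the shapes counted in $P^+$, the lifted walk visits the end of the lift of this path within $2t$ steps, and that vertex has degree at most $C_0t$. By \eqref{eq:CV}, this has probability at most $Ct^2e^{-\alpha^2t/16}$ for each path.

Summing \eqref{eq:split} over the two lengths and over all these shapes gives at most
\[
\frac{\deg y}{n}\exp\big(o(D)+o(t)-\alpha^2t/16\big)=o\Big(\frac{\deg y}n\Big),
\]
since $t\ge cD$.

\smallskip
\emph{Step 5: the main term.}
Finally, let $i\le\alpha t$ and $j\ge L-\alpha t$. By (N5), $K_\ell(x',y')\le1+\alpha$. By (N4), there are at least $(g-4\alpha)t$ cuts. Averaging \eqref{eq:split} over the cuts, these shapes have total probability at most
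\begin{equation}\label{eq:main}
(1+C\alpha)\,\frac{\deg y}{\lambda n}\cdot\frac1{gt}\sum_{s\le t+t^{2/3}}f_x(s)\sum_{s'\ge1}a_{s+s'-1}f_y(s').
\end{equation}
Divide the integers into intervals of a large fixed length $w$. The sequence $(a_k)$ is unimodal, so its maxima over these intervals sum to at most $1/w+2\max_ka_k=1/w+o(1)$. By Lemma~\ref{lem:fresh}, letting $w\to\infty$ slowly, the inner sum in \eqref{eq:main} is at most $\xi/\vartheta+o(1)$. By the same lemma, $\sum_sf_x(s)\le(\xi/\vartheta+o(1))t$. Since $(\xi/\vartheta)^2/g=1/\vartheta$ by \eqref{eq:cut}, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pointwise}]
We have $Q(x,x)=0$ by (N4). Add two distinct points $x,y$ at fixed positions, expand them, and condition on the result. We may assume that both degrees lie in $[1,C_0t]$, since otherwise $Q(x,y)=0$.

The quantity $Q(x,y)^m$ is the probability, given the graph, that $m$ independent $t$-walkers from $x$ are all nice and end at $y$. On this event, go through the walkers in order. If the spine of the current walker has at most $\alpha t$ vertices outside the current revealed set $\Gamma$, call the walker \emph{old} and reveal nothing. Otherwise the walker is admissible, and we expand its vertices. By (N3), $|\Gamma|\le Cmt\le t^4$ throughout.

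Fix the set $S\subseteq\{1,\dots,m\}$ of walkers that are not old. The successive sets $\Gamma$ depend only on the graph and on the walkers in $S$. Given these, Lemma~\ref{lem:old} bounds the probability that all other walkers are nice, old and end at $y$ by $a^{m-|S|}$, where $a=n^{-1-\delta/2}$. By Lemma~\ref{lem:new}, the walkers in $S$ are successively admissible with probability at most $b^{|S|}$, where $b=(1+C\alpha)\deg y/(\vartheta\lambda n)$. Summing over $S$ gives
\[
\E\,Q(x,y)^m\le(a+b)^m .
\]
So $Q(x,y)>(1+\alpha)(a+b)$ has probability at most $(1+\alpha)^{-m}=o(n^{-2})$. Since $a=o(b)$, the Mecke formula completes the proof.
\end{proof}

\subsection{Leaving a bad starting point}

\begin{proof}[Proof of Proposition~\ref{prop:hit}]
Let $\mathcal E$ be the event of Lemma~\ref{lem:iso}, and let $T=C\kappa\log^2n\geq m$ with $C$ large. Add a point $x$. Call $x$ \emph{bad} if $x\in V^*$ and the walk from $x$ visits $\cW$ within $2T$ steps with probability less than $\xi/12$. By the Mecke formula, it suffices to show that the probability that $\mathcal E$ holds and $x$ is bad is $o(1/n)$.

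We explore the graph in $m$ rounds, each with its own independent walk from $x$. Let $\Gamma$ be the set of points revealed before the current round.

In the first phase we expand vertices as the walk visits them, until it steps on a vertex $u$ whose parent is outside $\Gamma$. If this does not happen within $T$ steps, the round ends and is called \emph{slow}.

In the second phase the walk makes $m$ more steps and reaches a vertex $z$. We then start $m$ independent $t$-walkers from $z$, called \emph{tests}. In this phase we expand only $u$ and its descendants: first those that the walk visits, and then those within distance $R+1$ of the tests. We stop following any trajectory that would require other expansions. The round is \emph{successful} if these expansions certify that at least $(1-\alpha/2)m$ tests are nice.

A round is abandoned once it has revealed more than $\sqrt M$ points. If a vertex of degree larger than $\Delta$ is expanded, we stop and declare the current round and all later ones successful; this does not occur on $\mathcal E$. In particular, on $\mathcal E$ we always have $|\Gamma\cup\partial\Gamma|\le M$. We need three estimates.

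(a) \emph{Given a graph in $\mathcal E$ with $x\in V^*$, and given the earlier rounds, a round is slow with probability at most $\xi/8$.} The first phase ends no later than the exit from $\Gamma\cup\partial\Gamma$. So this follows from Lemma~\ref{lem:exit} and Markov's inequality.

(b) \emph{Given only the earlier rounds, a round is slow or successful with probability at least $\xi/2$.} By Lemma~\ref{lem:caps}, with probability $1-o(1)$ no point revealed in the first phase is a twin of another revealed point. By the same lemma, with probability $1-o(1)$, a child of $a$ revealed in this phase is adjacent to a revealed point $b\ne a$ only if $a,b\in\Gamma$. Then $u$ has no twin, and no neighbor except its parent, among the revealed points. By Lemma~\ref{lem:coupling}, we may replace its descendants by a marked tree.

There the walk never returns to the parent of $u$ with probability $\xi$. On this event, stationarity and Lemma~\ref{lem:nice} show that a given test satisfies (N2)--(N6), except with probability $o(1)$. Since the speed is positive and $m\gg R$, it also stays at distance more than $R+2$ from $u$, except with probability $o(1)$. By Markov's inequality, w.h.p.\ all but $\alpha m/2$ tests have both properties, and the round reveals $e^{o(D)}\ll\sqrt M$ points. This proves (b).

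(c) \emph{Given a graph in $\mathcal E$, and given $z\notin\cW$, a round is successful with probability at most $e^{-cm}$.} This is Hoeffding's inequality for the $m$ tests.

By (a), (b) and Azuma's inequality, the following holds on $\mathcal E\cap\{x\in V^*\}$, except with probability $e^{-cm}$. At least $\xi m/3$ rounds are slow or successful, and at most $\xi m/6$ are slow. By (c), at least $\xi m/6$ of the $m$ independent walks then visit $\cW$ within $2T$ steps. If $x$ is bad, this last event has conditional probability at most $e^{-cm}$. Since $e^{-cm}=o(1/n)$, the proof is complete.
\end{proof}

\section{Lower bounds on the mixing time}\label{sec:lower}

There are three obstructions to mixing: entropy, geometry and traps. For the first two, we add a point $x$ and couple the neighborhood of the walk from $x$ with a marked tree, as in Lemma~\ref{lem:nice}. We work on the event $x\in V^*$, and recall that $V^*=\cL_n$ w.h.p. By the Mecke formula, statements that hold w.h.p.\ on this event also hold w.h.p.\ for a uniform vertex of $\cL_n$.

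\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:typical}]
Suppose first that $t_*=\te$, and consider an $s$-walker with $s=(1-\delta)\te$. Let $k$ be its number of steps. On the tree, $W(\beta,k)/P^k(X_0,X_k)$ is the conditional probability, given the tree, $k$ and the endpoint, that the walker stays within distance $R$ of its spine. By Lemma~\ref{lem:hairpin}, this ratio tends to $1$ in probability. So w.h.p.\ $W(\beta,k)\ge n^{-1+\delta/2}$.

The coupling preserves $W(\beta,k)$. Hence in the RGG the walker ends w.h.p.\ in the set
\[
\{y:P^k(x,y)\ge n^{-1+\delta/2}\text{ for some }k\le2s\}.
\]
This set has at most $(2s+1)n^{1-\delta/2}$ vertices, each of degree at most $\Delta$. Its $\pi$-measure is therefore $o(1)$.

Suppose next that $t_*=\tg$, and let $s=(1-\delta)\tg$. W.h.p.\ the spine of an $s$-walker has at most $(1-\delta/2)\ell_*$ edges. By Lemma~\ref{lem:ball}(iii), the walker ends w.h.p.\ in the cap $\{y:\ip xy\ge d^{-1/2+\delta/6}\}$. This cap has $\sigma$-measure $o(1)$, so the expected sum of the degrees in it is $o(n)$. By \eqref{eq:giant}, its $\pi$-measure is $o(1)$ w.h.p.
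\end{proof}

\begin{lemma}\label{lem:trap}
There is $c>0$ such that w.h.p.\ $\cL_n$ contains a path with $\ell=\lfloor c\log n\rfloor$ vertices, whose degrees in order are $1,2,\dots,2$.
\end{lemma}

\begin{proof}
Let $Z$ count the vertices of $V^*$ that start such a path. Explore from an added point. By Lemma~\ref{lem:caps}, at each of the first $\ell$ expansions there is conditional probability at least $\lambda e^{-\lambda}/2$ of finding exactly one child, which has no twin and no neighbor but its parent among the revealed points. By Lemma~\ref{lem:coupling}, the last child then has at least $C_1\log n$ descendants with probability at least $(1-q)/2$. So $\E Z\ge n^{2/3}$ if $c$ is small.

Each vertex lies on at most two such paths. Adding a point $w$ brings at most $1+C_1\log n\cdot\deg w$ vertices into $V^*$. So it changes $Z$ by $O((1+\deg w)\log n)$. By \eqref{eq:poincare}, $\operatorname{Var}Z=O(n\log^2n)=o((\E Z)^2)$, and hence $Z>0$ w.h.p.
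\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:worst}, and of Corollary~\ref{cor:cutoff}]
The bound $\tm(\varepsilon)\ge(1-\delta)\tg$ follows from Theorem~\ref{thm:typical}. The path in Lemma~\ref{lem:trap} has $\pi$-measure $o(1)$. The walk started at its tip is still on it at time $c_\varepsilon\ell^2$ with probability at least $(1+\varepsilon)/2$, if $c_\varepsilon$ is small. Hence $\tm(\varepsilon)\ge C^{-1}\log^2n$. This completes the proof of Theorem~\ref{thm:worst}, which gives worst-case cutoff when $\tg/\log^2n\to\infty$.

Conversely, suppose that $\tg=O(\log^2n)$ along a subsequence. Then $\tm(1/4)\le C\log^2n$ w.h.p. Consider the test function that decreases linearly along the path of Lemma~\ref{lem:trap} and vanishes elsewhere. It shows that $\tau_{\mathrm{rel}}\ge c\log^2n$. Therefore $\tm(\varepsilon)\ge c\log(1/2\varepsilon)\log^2n$, with $c$ independent of $\varepsilon$. For small $\varepsilon$ this exceeds $2\tm(1/4)$, so there is no worst-case cutoff.
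\end{proof}

\end{document}
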